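\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite,hyperref}

\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the $1.5$-Approximation for\\ Stable Matching with Matroids and Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matroid kernels, introduced by Fleiner (2001), extend stable matchings from bipartite graphs to pairs of matroids. When preferences are not strict, finding a largest kernel is NP-hard. Csáji, Király, and Yokoi gave a $1.5$-approximation algorithm for the case where the preferences are interval orders. Their analysis builds matchings between the output and an optimal solution by applying a basis exchange theorem to truncated minors of the two matroids. We prove their approximation theorem, in full generality and with the same quadratic running time, by a short counting argument. We exhibit one spanning set of the optimal solution in each matroid, and the sizes of the two sets add up to at most three times the size of the output. No exchange theorem, matching, or minor is needed.
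\end{abstract}

\section{Introduction}

Gale and Shapley \cite{GS62} showed that every instance of the stable marriage problem has a stable matching, and that deferred acceptance finds one. Two extensions of their model are relevant here. In the first, agents may be indifferent between partners, so that stable matchings can differ in size and one looks for a large one. In the second, due to Fleiner \cite{Fleiner01,Fleiner03}, matchings are replaced by common independent sets of two matroids, and the stable sets are called matroid kernels.

Csáji, Király, and Yokoi \cite{CKY} treated both extensions at once. Their main theorem says that a largest matroid kernel can be approximated within a factor of $1.5$ for arbitrary matroids and arbitrary interval orders. For bipartite graphs, this ratio is usually proved by excluding augmenting paths with at most three edges. Most of the work in \cite{CKY} for this theorem goes into recovering an analogue of such a path in general matroids.

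The purpose of this paper is to give a simpler proof. We show that one does not have to pair the elements of the output with those of an optimal solution: it is enough to find small sets that span the optimal solution.

\subsection{Basic definitions}\label{sec:def}

\subsubsection*{Matroids and span.}
Let $(S,\cI)$ be a matroid on a finite set $S$, with rank function $r$. The \emph{span} of $T\subseteq S$ is $\spn(T)=\{\,u\in S: r(T+u)=r(T)\,\}$, and $T$ is said to \emph{span} the elements and subsets of $\spn(T)$. We rely on two elementary facts (see \cite[Chapter~39]{Schrijver}), the first of which will be used without mention.
\begin{itemize}
\item[(S1)] We have $T\subseteq\spn(T)$, and $T'\subseteq \spn(T)$ implies $\spn(T')\subseteq\spn(T)$.
\item[(S2)] If $B$ is independent and $B\subseteq \spn(T)$, then $|B|\leq |T|$.
\end{itemize}

\subsubsection*{Matroid kernels.}
A matroid together with a strict partial order on its ground set is a \emph{partially ordered matroid}. Consider two of them, $M_1=(S,\cI_1,\succ_1)$ and $M_2=(S,\cI_2,\succ_2)$; throughout, a subscript $i$ on an operator refers to the $i$th matroid. An element $u\in S\setminus K$ \emph{blocks} a set $K\in\cI_1\cap\cI_2$ if, for each $i\in\{1,2\}$, either $K+u\in\cI_i$, or $K+u-v\in\cI_i$ for some $v\in K$ with $u\succ_i v$. An \emph{$(M_1,M_2)$-kernel} is a common independent set that no element blocks. Matroids are given by independence oracles, and an oracle call counts as one step.

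\subsubsection*{Interval orders.}
A strict partial order $\succ$ on $S$ is an \emph{interval order} if one can assign a real interval $[\ell(u),h(u)]$ to each $u\in S$ so that
\[u\succ v\iff \ell(u)>h(v).\]
After translating the intervals and extending them slightly to the right, we may assume that all endpoints are nonnegative and that no left endpoint equals a right endpoint. In particular, $\ell(u)\geq h(v)$ already implies $u\succ v$. If only the relation $\succ$ is given, such intervals are easy to compute (see Section~\ref{sec:implementation}).

\subsection{Our contribution}

We give a new proof of the following result, which is Theorem~1 of \cite{CKY} together with the running time obtained there.

\begin{theorem}[Csáji, Király, and Yokoi \cite{CKY}]\label{thm:main}
Let $M_1=(S,\cI_1,\succ_1)$ and $M_2=(S,\cI_2,\succ_2)$ be partially ordered matroids whose orders are interval orders. In $\mathcal{O}(|S|^2)$ time, one can compute an $(M_1,M_2)$-kernel $A$ that satisfies $|A|\geq\frac23|B|$ for every $(M_1,M_2)$-kernel $B$.
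\end{theorem}

The algorithm is that of \cite{CKY}: make three parallel copies of each element, run Fleiner's algorithm on the copies, and project back. What is new is the analysis. The proof in \cite{CKY}, which is the simplest earlier one that we know of, has three ingredients besides Fleiner's theorem.
\begin{enumerate}
\item An exchange theorem for the optimal base of an ordered matroid, proved by repeated circuit elimination, an alternating cycle argument, and Hall's theorem.
\item A reduction to that theorem. For each side, an auxiliary matroid is formed by deletion, contraction, and truncation, and is given an auxiliary order. The resulting matchings are then translated back and compared.
\item An acyclicity lemma, proved by a case analysis on a shortest cycle, which shows that the copies can be suitably ordered.
\end{enumerate}
We replace the first two by Lemma~\ref{lem:span} in Section~\ref{sec:span}, which follows from (S1) and (S2) by a single extremal choice. The third is unnecessary once the copies are ranked by the endpoints of the intervals. In Section~\ref{sec:kernel}, we split the output $A$ into four parts $X,Y_1,Y_2,Z$, and apply the lemma directly to $M_1$ and $M_2$ to get
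\[|B|\leq |A|+|X|+|Y_2|\qquad\text{and}\qquad |B|\leq |A|+|Z|+|Y_1|.\]
The sum of these is $2|B|\leq 3|A|$. We also include a proof of Fleiner's theorem, so the paper depends only on the basic properties of matroids. The hardness and integrality gap theorems of \cite{CKY} are separate results and are not considered here.

\subsection{Related work}

Finding a maximum stable matching with ties and incomplete lists is NP-hard, as shown by Iwama et al.~\cite{IMMM99}. The ratio $1.5$ was first reached by McDermid \cite{McDermid09}, and then in linear time by Paluch \cite{Paluch14} and Z.~Király \cite{Kiraly13}. For interval orders, it is observed in \cite{CKY} that a result of Askalidis et al.~\cite{AIKMP13} makes any better constant NP-hard to achieve under the Unique Games Conjecture.

The symmetric construction with three copies is due to Yokoi \cite{Yokoi21}, who drew on \cite{Kiraly13} and on Hamada, Miyazaki, and Yanagisawa \cite{HMY19}. The analysis in \cite{Yokoi21} covers laminar constraints and uses base orderability. General matroids were handled in \cite{CKY} and its conference version \cite{CKYsosa} through the exchange theorem mentioned above, which was later generalized in the study of popular matchings \cite{CKYpop}. Csáji \cite{Csaji} extended the copying technique to blocking thresholds, free edges, and critical agents, also with matroid constraints. In that paper, copies are ranked by utilities and by utilities minus thresholds; our use of interval endpoints is the same device.

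The description of stability in terms of span goes back to Fleiner \cite{Fleiner01,Fleiner03}. Our count can be viewed as a refinement of the folklore proof that a maximal common independent set $A$ has at least half the size of any other common independent set $B$, in which $B$ is covered by $\spn_1(A)$ and $\spn_2(A)$.

\section{A spanning lemma for matroids with interval orders}\label{sec:span}

We first express stability in terms of span. For a set $K$ in a partially ordered matroid, define
\[D(K)=\bigl\{\,u\in S:\ u\in\spn(\{v\in K: u\not\succ v\})\,\bigr\},\]
and say that $K$ \emph{dominates} the elements of $D(K)$. Then, for any common independent set $K$,
\begin{equation}\label{eq:kernel}
K\text{ is an $(M_1,M_2)$-kernel}\iff D_1(K)\cup D_2(K)=S.
\end{equation}
This only restates the definition. Indeed, $K\subseteq D_i(K)$ by irreflexivity, so consider $u\notin K$. If $K+u\in\cI_i$, then $u\notin D_i(K)$. Otherwise, $K+u$ contains a unique circuit $C$ of $M_i$. A subset of $K$ spans $u$ exactly when it contains $C-u$, and $C-u=\{v\in K:K+u-v\in\cI_i\}$. Hence $u$ blocks $K$ if and only if $u\notin D_1(K)\cup D_2(K)$.

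The following lemma is the tool behind the approximation bound.

\begin{lemma}\label{lem:span}
Let $(S,\cI,\succ)$ be a partially ordered matroid where $\succ$ is an interval order. Let $B\in\cI$ and $T\subseteq S$, and suppose that
\[b\in\spn\bigl(T\cup\{a\in D(B):a\succ b\}\bigr)\qquad\text{for every }b\in B\setminus T.\]
Then $|B|\leq |T|$.
\end{lemma}

\begin{proof}
By (S2), it suffices to show that $T$ spans $B$. If it does not, choose $b\in B\setminus\spn(T)$ with $h(b)$ maximum. Any $a\in D(B)$ with $a\succ b$ is spanned by the elements $b'\in B$ with $a\not\succ b'$. These satisfy $h(b')\geq \ell(a)>h(b)$, so they lie in $\spn(T)$ by the choice of $b$. Thus every such $a$ lies in $\spn(T)$. By the hypothesis, so does $b$, a contradiction.
\end{proof}

\begin{remark}
The lemma is false for general partial orders. Take the graphic matroid of a triangle with edges $b,b',t$, and add an edge $a$ parallel to $b'$ and an edge $a'$ parallel to $b$. If $a\succ b$ and $a'\succ b'$ are the only relations, then $B=\{b,b'\}$ and $T=\{t\}$ satisfy the hypothesis, but $|B|>|T|$.
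\end{remark}

\section{Matroid kernel algorithm with interval endpoints}\label{sec:kernel}

We now prove Theorem~\ref{thm:main}. As in \cite{CKY}, the subroutine is Fleiner's version of the Gale--Shapley algorithm. We state its guarantee for preferences given by weights, and defer the proof to Section~\ref{sec:implementation}.

\begin{theorem}[Fleiner \cite{Fleiner01,Fleiner03}]\label{thm:fleiner}
Given two matroids on a set $E$ and weights $w_1,w_2\colon E\to\mathbb R$, one can find in $\mathcal{O}(|E|^2)$ time a common independent set $K$ such that every $s\in E$ satisfies
\begin{equation}\label{eq:fleiner}
s\in\spn_i(\{t\in K: w_i(t)\geq w_i(s)\})
\end{equation}
for at least one $i\in\{1,2\}$.
\end{theorem}

\subsection{Description of the algorithm}

For $i=1,2$, let the intervals $[\ell_i(u),h_i(u)]$ represent $\succ_i$ as in Section~\ref{sec:def}.
\begin{enumerate}
\item In both matroids, replace each $u\in S$ by parallel copies $x_u,y_u,z_u$. (A set of copies is independent if they are copies of distinct elements that form an independent set.) Assign the following weights.
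\[
\begin{array}{c|ccc}
 & x_u & y_u & z_u\\ \hline
w_1 & h_1(u) & \ell_1(u) & -1\\
w_2 & -1 & \ell_2(u) & h_2(u)
\end{array}
\]
\item Apply Theorem~\ref{thm:fleiner} to the copies, and let $A^*$ be the resulting set.
\item Return the set $A$ of elements that have a copy in $A^*$.
\end{enumerate}

By construction, $A\in\cI_1\cap\cI_2$, and each $a\in A$ has exactly one copy $a^*$ in $A^*$. Partition $A$ into $X$, $Y$, and $Z$ according to whether $a^*$ is $x_a$, $y_a$, or $z_a$. Since the copies of an element are parallel, \eqref{eq:fleiner} reads as follows in the original matroids: for every $u\in S$ and every copy $s$ of $u$,
\begin{equation}\label{eq:copy}
u\in\spn_i(\{a\in A: w_i(a^*)\geq w_i(s)\})\qquad\text{for some }i\in\{1,2\}.
\end{equation}
The choice $s=y_u$ will give stability, and the other two copies will give the ratio.

\begin{lemma}\label{lem:stable}
The set $A$ is an $(M_1,M_2)$-kernel.
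\end{lemma}

\begin{proof}
Let $u\in S$, and take $i$ as in \eqref{eq:copy} for $s=y_u$. Every element $a$ of the spanning set satisfies $h_i(a)\geq w_i(a^*)\geq \ell_i(u)$, so $u\not\succ_i a$. Hence $u\in D_i(A)$, and \eqref{eq:kernel} applies.
\end{proof}

\subsection{Proof of $1.5$-approximation}

\begin{theorem}\label{thm:ratio}
Every $(M_1,M_2)$-kernel $B$ satisfies $2|B|\leq 3|A|$.
\end{theorem}

\begin{proof}
By \eqref{eq:kernel}, we can partition $Y$ into sets $Y_1\subseteq D_1(B)$ and $Y_2\subseteq D_2(B)$. Let
\[T=(B\cap\spn_2(A))\cup X\cup Y_2.\]
Consider any $b\in B\setminus T$. As $b\notin\spn_2(A)$, condition \eqref{eq:copy} for $s=x_b$ must hold with $i=1$. Thus $b$ is spanned in $M_1$ by the elements $a\in A$ with $w_1(a^*)\geq h_1(b)$. Such an element $a$ is not in $Z$, because $h_1(b)>-1$. If it is not in $T$ either, then $a\in Y_1\subseteq D_1(B)$, and $\ell_1(a)=w_1(a^*)\geq h_1(b)$ gives $a\succ_1 b$. So the hypothesis of Lemma~\ref{lem:span} holds in $M_1$, and $|B|\leq|T|$. Since $|B\cap\spn_2(A)|\leq|A|$ by (S2) in $M_2$, we obtain
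\[|B|\leq |A|+|X|+|Y_2|.\]
The construction is unchanged if we swap the two matroids and swap the $x$- and $z$-copies. Therefore, we also have
\[|B|\leq |A|+|Z|+|Y_1|.\]
As $X,Y_1,Y_2,Z$ partition $A$, adding the two inequalities gives $2|B|\leq 3|A|$.
\end{proof}

\subsection{Implementation and running time}\label{sec:implementation}

It remains to supply the two subroutines. Both are known, and we include them to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:fleiner}]
Fix an ordering of $E$ by nonincreasing $w_1$. We maintain a set $R$ of rejected elements, initially empty. Let $K$ consist of the elements of $E\setminus R$ that are not spanned, in the first matroid, by their predecessors in $E\setminus R$. This is the set chosen from $E\setminus R$ by the greedy algorithm. It is independent in the first matroid, and every element of $E\setminus R$ satisfies \eqref{eq:fleiner} with $i=1$.

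While $K$ is dependent in the second matroid, scan it by nonincreasing $w_2$, find the first element $s$ that is spanned in this matroid by the elements scanned before it, add $s$ to $R$, and recompute $K$. By its definition, the new $K$ retains all the old elements other than $s$, including those that span $s$. So, for each threshold $\theta$, the set $\spn_2(\{t\in K:w_2(t)\geq\theta\})$ never loses an element. Every element of $R$ was once in $K$, and hence satisfies \eqref{eq:fleiner} with $i=2$ from then on. Thus the final $K$ is as required. There are at most $|E|$ rejections, and after the initial sorting each takes $\mathcal{O}(|E|)$ time.
\end{proof}

If an interval order is given as a relation, we use the standard representation (cf.\ Fishburn \cite{Fishburn70})
\[\ell(u)=|\{v:u\succ v\}|,\qquad h(v)=\tfrac12+\max\{\ell(u):u\not\succ v\},\]
which takes $\mathcal{O}(|S|^2)$ time to compute. If $u\not\succ v$, and in particular if $u=v$, then $\ell(u)<h(v)$. Now let $u\succ v$. In an interval order, the sets counted by $\ell$ form a chain under inclusion. Hence every $u'$ with $u'\not\succ v$ has $\ell(u')\leq\ell(u)-1$, which gives $\ell(u)>h(v)$. All endpoints are nonnegative and only the left ones are integers, so the assumptions of Section~\ref{sec:def} hold.

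Since there are $3|S|$ copies, the whole algorithm runs in $\mathcal{O}(|S|^2)$ time. Together with Lemma~\ref{lem:stable} and Theorem~\ref{thm:ratio}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AIKMP13}
G.~Askalidis, N.~Immorlica, A.~Kwanashie, D.~F. Manlove, and E.~Pountourakis.
Socially stable matchings in the hospitals/residents problem.
In \emph{Proc.\ WADS 2013}, pages 85--96, 2013.

\bibitem{Csaji}
G.~Csáji.
A simple 1.5-approximation algorithm for a wide range of maximum-size stable matching problems.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0725. Also arXiv:2304.02558.

\bibitem{CKY}
G.~Csáji, T.~Király, and Y.~Yokoi.
Maximum stable matching with matroids and partial orders.
arXiv:2208.09583.

\bibitem{CKYsosa}
G.~Csáji, T.~Király, and Y.~Yokoi.
Approximation algorithms for matroidal and cardinal generalizations of stable matching.
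In \emph{Proc.\ SOSA 2023}, pages 103--113, 2023.

\bibitem{CKYpop}
G.~Csáji, T.~Király, and Y.~Yokoi.
Solving the maximum popular matching problem with matroid constraints.
\emph{SIAM Journal on Discrete Mathematics}, 38(3):2226--2242, 2024.

\bibitem{Fishburn70}
P.~C. Fishburn.
Intransitive indifference with unequal indifference intervals.
\emph{Journal of Mathematical Psychology}, 7(1):144--149, 1970.

\bibitem{Fleiner01}
T.~Fleiner.
A matroid generalization of the stable matching polytope.
In \emph{Proc.\ IPCO 2001}, pages 105--114, 2001.

\bibitem{Fleiner03}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
\emph{Mathematics of Operations Research}, 28(1):103--126, 2003.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{HMY19}
K.~Hamada, S.~Miyazaki, and H.~Yanagisawa.
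Strategy-proof approximation algorithms for the stable marriage problem with ties and incomplete lists.
In \emph{Proc.\ ISAAC 2019}, 2019.

\bibitem{IMMM99}
K.~Iwama, D.~Manlove, S.~Miyazaki, and Y.~Morita.
Stable marriage with incomplete lists and ties.
In \emph{Proc.\ ICALP 1999}, pages 443--452, 1999.

\bibitem{Kiraly13}
Z.~Király.
Linear time local approximation algorithm for maximum stable marriage.
\emph{Algorithms}, 6(3):471--484, 2013.

\bibitem{McDermid09}
E.~McDermid.
A 3/2-approximation algorithm for general stable marriage.
In \emph{Proc.\ ICALP 2009}, pages 689--700, 2009.

\bibitem{Paluch14}
K.~Paluch.
Faster and simpler approximation of stable matchings.
\emph{Algorithms}, 7(2):189--202, 2014.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Yokoi21}
Y.~Yokoi.
An approximation algorithm for maximum stable matching with ties and constraints.
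In \emph{Proc.\ ISAAC 2021}, 2021. Also arXiv:2107.03076.

\end{thebibliography}

\end{document}
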